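\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}

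\begin{document}

\title{Torsion in the $\gamma$-ring of a twisted flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the variety of Borel subgroups of a simple algebraic group of inner type. We compute the torsion subgroup of the second quotient of the $\gamma$-filtration on $K_0(X)$, for all types and all indexes of the Tits algebras. We then decide, for every prime $p$, whether the $\gamma$-ring of $X$ has $p$-torsion in any degree. The second quotient detects it, apart from an explicit list of cases in type $D_{2m}$. In one of these the torsion starts in arbitrarily high degree.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $X$ over a field $k$, write $\Gamma^iK_0(X)$ for the terms of Grothendieck's $\gamma$-filtration and
$$
\gamma^*(X)=\bigoplus_{i\ge0}\gamma^i(X),\qquad \gamma^i(X)=\Gamma^iK_0(X)/\Gamma^{i+1}K_0(X),
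$$
for the $\gamma$-ring. Rationally this is the Chow ring, so the interest lies in its torsion. In degree $2$ the torsion maps onto that of $\CH^2(X)$ \cite[Cor.~2.15]{Ka98}.

We take for $X$ the variety of Borel subgroups of a split simple group, twisted by a torsor $\xi$. Zainoulline \cite[Thm.~4.5]{Za} bounded $\gamma^*(X)$ from below by an explicit quotient $\gamma_\xi^*$, defined by his twisted $\gamma$-filtration. With it he found nonzero torsion elements of $\gamma^2(X)$ in a range of cases \cite[\S5]{Za}, and Junkins \cite{Ju} found more in type $D_{2m}$. The group $\Tors\gamma^2(X)$ itself was computed for strongly inner groups by Garibaldi and Zainoulline \cite{GZ}, and for generic torsors by Merkurjev, Neshitov and Zainoulline \cite{MNZ}. In types $A$ and $C$ the problem reduces to Severi--Brauer varieties, where the basic results are Karpenko's \cite{Ka98,Ka17} (see also \cite{Ba,Ma}). We include these two types for completeness and claim no novelty for them. Torsion-freeness for generic quadratic forms is due to Smirnov and Vishik \cite{SV}.

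In this paper the lower bound is replaced by exact statements, valid for every torsor over every field.
\begin{itemize}
\item[(i)] We give a formula for $\Tors\gamma^2(X)$ for all semisimple groups of inner type (Theorem~\ref{formula}) and evaluate it for all simple ones (Theorem~\ref{table}). For instance, in type $E_7$ we get $\zz/12$, $\zz/12$, $\zz/6$, $\zz/3$ for a Tits algebra of index $1,2,4,8$. In type $D_n$ the group need not be cyclic.
\item[(ii)] If $\gamma^2(X)$ has no $p$-torsion, then $\gamma^*(X)$ has no $p$-torsion in any degree, with an explicit list of exceptions, all for $p=2$ and type $D_{2m}$ (Theorem~\ref{main}). This classifies the torsors with torsion-free $\gamma$-ring (Corollary~\ref{free}).
\item[(iii)] For given indexes of the Tits algebras, the group in (i) is the largest possible $\Tors\CH^2(X)$. The exceptions in (ii) give torsion in the Chow rings of generic flag varieties whose $\CH^2$ is torsion-free (\ref{chow} and \ref{generic}).
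\end{itemize}
We do not compute the groups $\Tors\gamma^i(X)$ for $i\ge3$, and we do not treat outer forms.

The idea of passing to the group ring of a finite quotient of the weight lattice comes from \cite{Za}. We use it together with the quadratic leading term studied in \cite{GZ}, and show that in degree $2$ the two lose no information. In higher degrees we use Karpenko's method of comparing indexes of lattices \cite{Ka95}.

\section{Preliminaries}

We fix notation and collect the standard facts that will be used.

\begin{ntt}
Let $G_s$ be a split adjoint semisimple group of rank $n$ over $k$, with root lattice $\Lambda_r$, weight lattice $\Lambda$, fundamental weights $\omega_i$ and Weyl group $W$. Fix $\xi\in H^1(k,G_s)$. Let $X$ be the corresponding twisted variety of Borel subgroups and $\bar X$ its extension to a separable closure.

Let $\beta\colon\Lambda\to\Lambda/\Lambda_r\to Br(k)$ be the Tits homomorphism \cite{Ti}. Put
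$$
\iota(\lambda)=\ind\beta(\lambda),\qquad \Lambda_0=\ker\beta,\qquad \Pi=\Lambda/\Lambda_0 .
$$
We have $\iota(j\lambda)\mid\iota(\lambda)$, with equality if $j$ is prime to the order of $\lambda$ in $\Pi$. That order divides $\iota(\lambda)$. Moreover
\begin{equation}\label{div}
\iota(\lambda+\mu)\mid\iota(\lambda)\iota(\mu),\qquad \iota(j\lambda)\mid\tbinom{\iota(\lambda)}{j},\qquad \iota(\lambda)\mid\dim V
\end{equation}
for each character $V$ of the simply connected cover with weights in $\lambda+\Lambda_r$.
\end{ntt}

\begin{ntt}\label{panin}
Put $R=\zz[\Lambda]$. Let $V_i\in R^W$ be the Weyl character of highest weight $\omega_i$ and $d_i=\dim V_i$. By \cite{St}, $R$ is free over $R^W=\zz[V_1,\dots,V_n]$ with a basis $e^{\rho_w}$, $w\in W$. The characteristic map $\cc\colon R\to K_0(\bar X)$ is onto, with kernel generated by the $V_i-d_i$. By \cite{Pa}, $K_0(X)$ is the subring of $K_0(\bar X)$ with basis $\iota(\rho_w)\cc(e^{\rho_w})$, $w\in W$.
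\end{ntt}

\begin{ntt}\label{form}
Let $I\subset R$ be the augmentation ideal. The image of $f\in I^i$ in $I^i/I^{i+1}=S^i(\Lambda)$ is called its \emph{leading form}. For a character $V=\sum e^\mu$ we have $V-\dim V\in I^2$, with leading form $Q_V=\frac12\sum\mu^2$.

If $G_s$ is simple, then $S^2(\Lambda)^W=\zz q$, where $q$ takes the value $1$ on short coroots. So $Q_V=N_Vq$ with $N_V\in\zz$. The g.c.d.\ $N$ of the $N_V$ is the Dynkin index (see \cite[\S1]{GZ}). It equals $1$ in types $A,C$; $2$ in types $B,D,G_2$; $6$ in types $F_4,E_6$; $12$ in type $E_7$; and $60$ in type $E_8$. For the vector representation $N_V=1$ in types $A,C$, and $N_V=2$ in types $B,D$. For a spin or half-spin representation $N_V=\frac14\dim V$. For the adjoint representations of $E_6$ and $E_7$ it is $24$ and $36$.

The polar form of $q$ takes integer values on pairs (coweight, coroot). The value of $q$ on a minuscule coweight is $\frac12$ for the vector coweight of $B_n$ or $D_n$, $\frac n8$ for a half-spin coweight of $D_n$, $\frac23$ for $E_6$ and $\frac34$ for $E_7$.
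\end{ntt}

\begin{ntt}\label{lambda}
We write $\wedge^j$, $\gamma_j$, $\psi^j$ for the exterior, $\gamma$- and Adams operations of an augmented $\lambda$-ring, and $\Gamma^i$ for its $\gamma$-filtration. A surjection of such rings maps $\Gamma^i$ onto $\Gamma^i$. On $\Gamma^2/\Gamma^3$ the operation $\wedge^j$ is multiplication by $(-1)^{j-1}j$, and $\psi^j$ is multiplication by $j^2$ \cite[Ch.~III]{FL}.
\end{ntt}

\section{The $K_0$ of a twisted flag variety}

Our first step is a presentation of $K_0(X)$ with only $n$ relations. For presentations of a different kind in the generic case, see \cite{BDZ}.

\begin{dfn}
Put
$$
R_\xi=\bigoplus_{\lambda\in\Lambda}\iota(\lambda)\zz e^\lambda\subset R,\qquad
\bar R_\xi=\bigoplus_{\chi\in\Pi}\iota(\chi)\zz e^\chi\subset\zz[\Pi].
$$
By \eqref{div} these are augmented $\lambda$-rings. For $i\ge1$ the group $\Gamma^iR_\xi$ is spanned by the products
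\begin{equation}\label{gens}
\prod_l\tbinom{\iota(\lambda_l)}{j_l}(e^{\lambda_l}-1)^{j_l},\qquad \sum_l j_l\ge i .
\end{equation}
For a character $V$ with weights in $\mu+\Lambda_r$ put $r_V=(V-\dim V)e^{-\mu}$. It lies in $R_\xi$, and it depends on $\mu$ only up to a factor $e^\nu$ with $\nu\in\Lambda_r$. Let $r_i=(V_i-d_i)e^{-\omega_i}$ and let $\fa$ be the ideal $(r_1,\dots,r_n)$ of $R_\xi$.
\end{dfn}

\begin{prop}\label{pres}
The map $\cc$ induces an isomorphism of $\lambda$-rings $R_\xi/\fa\simeq K_0(X)$.
\end{prop}

\begin{proof}
Clearly $\cc(\fa)=0$. The products $f$ of a monomial in the $V_i$ with some $e^{\rho_w}$ form a basis of $R$ that is homogeneous for the grading by $\Pi$. So $R_\xi$ is spanned by the elements $\iota(\chi)f$, where $\chi$ is the degree of $f$. We have
$$
\iota(\chi+\omega_i)V_if-\iota(\chi+\omega_i)d_if=r_i\cdot\iota(\chi+\omega_i)e^{\omega_i}f\in\fa,
$$
and $\iota(\chi)$ divides $\iota(\chi+\omega_i)d_i$ by \eqref{div}. By induction on the length of the monomial, $R_\xi/\fa$ is spanned by the $\iota(\rho_w)e^{\rho_w}$. These map to a basis of $K_0(X)$.
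\end{proof}

\begin{rem}
The twisted $\gamma$-filtration of \cite[Thm.~4.5]{Za} is the image of \eqref{gens} in a quotient of the group ring of $\Lambda/T^*$, where $T^*$ is the character lattice of the group considered there. Its graded ring does not by itself measure torsion. In type $C_4$ with a Tits algebra of index $2$ one has $\gamma^2_\xi=\zz/4$, while $\gamma^*(X)$ is torsion-free by Corollary~\ref{free}.
\end{rem}

\begin{rem}\label{local}
Let $p$ be a prime. If $p\nmid m$, the total $\gamma$-operations of $f$ and $mf$ are powers of each other with exponents in $\zz_{(p)}$. So $\gamma^*(X)\otimes\zz_{(p)}$ depends only on the $p$-parts of the $\iota(\lambda)$. In computing it we may pass to an extension of degree prime to $p$ and assume that $\Pi$ is a $p$-group.
\end{rem}

\section{The second quotient}

We now compute $\gamma^2(X)$ for an arbitrary semisimple $G_s$.

\begin{ntt}\label{U}
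Let $I_0$ be the augmentation ideal of $\zz[\Lambda_0]$. For $\iota=\iota(\lambda)$ we have
\begin{equation}\label{binom}
e^{\iota\lambda}-1=\sum_{j\ge1}\tbinom{\iota}{j}(e^\lambda-1)^j\equiv\iota(e^\lambda-1)\pmod{\Gamma^2R_\xi}.
\end{equation}
Hence $\Gamma^1R_\xi=I_0+\Gamma^2R_\xi$. Since $I_0\cap I^2=I_0^2$, it follows that $\Gamma^2R_\xi=R_\xi\cap I^2$.

The surjection $R_\xi\to\bar R_\xi$ has kernel $I_0R_\xi$, so $\Gamma^1\bar R_\xi=\Gamma^2\bar R_\xi$. Put
$$
U=\Gamma^2\bar R_\xi/\Gamma^3\bar R_\xi,\qquad \cQ=S^2(\Lambda)/S^2(\Lambda_0).
$$
The group $U$ is generated by the classes $u_\chi$ of $\iota(\chi)(1-e^\chi)$. From $\psi^j=j^2$ we see that $U$ is killed by $|\Pi|^2$ and that $u_{-\chi}=u_\chi$.
\end{ntt}

\begin{thm}\label{formula}
There is a homomorphism $\phi\colon U\to\cQ$ with $\phi(u_\lambda)=\binom{\iota(\lambda)}{2}\lambda^2$, and
$$
\Tors\gamma^2(X)\simeq
\frac{\{(Q,u)\in S^2(\Lambda)^W\times U\mid Q\equiv\phi(u)\bmod S^2(\Lambda_0)\}}
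{\big\langle\,\big(Q_{V_i},\ \tfrac{d_i}{\iota(\omega_i)}u_{\omega_i}\big)\mid i=1,\dots,n\,\big\rangle}.
$$
The whole group $\gamma^2(X)$ is given by the same formula with $S^2(\Lambda)$ in place of $S^2(\Lambda)^W$.
\end{thm}

\begin{proof}
Write $\Gamma^i=\Gamma^iR_\xi$ and consider the surjection $\Gamma^2/\Gamma^3\to U$. An element of its kernel has a representative in $I_0R_\xi\cap I^2$. We have $I_0R_\xi=I_0+I_0\Gamma^1\subset I_0+\Gamma^3$, so the representative can be taken in $I_0\cap I^2=I_0^2$. Thus the kernel is the image of $I_0^2/I_0^3=S^2(\Lambda_0)$, and the leading form embeds it into $S^2(\Lambda)$.

It follows that the leading form induces a map $\phi\colon U\to\cQ$, and that $\Gamma^2/\Gamma^3$ is the fibre product of $S^2(\Lambda)$ and $U$ over $\cQ$. By \eqref{binom} the element $\iota(1-e^\lambda)+e^{\iota\lambda}-1$ lifts $u_\lambda$ and has leading form $\binom\iota2\lambda^2$. This gives the formula for $\phi$.

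Since $r_i\in\Gamma^2$, we have $\fa\subset\sum\zz r_i+\Gamma^3$. By Proposition~\ref{pres}, $\gamma^2(X)$ is therefore the quotient of $\Gamma^2/\Gamma^3$ by the classes of the $r_i$. The element $r_i$ has leading form $Q_{V_i}$ and image $d_i(1-e^{-\omega_i})$ in $\bar R_\xi$. Finally, $U$ is finite and the $Q_{V_i}$ span $S^2(\Lambda)^W$ rationally. So the torsion consists of the pairs with $Q$ invariant.
\end{proof}

\begin{lem}\label{Upres}
Let $\Pi$ be a $p$-group. As a $\zz_{(p)}$-module, $U$ is generated by the $u_\chi$ subject to $u_0=0$ and the following relations, in which $\iota=\iota(\chi)$:
\begin{itemize}
\item[(a)] $u_{j\chi}=j^2u_\chi$ for $j$ prime to $p$;
\item[(b)] for $\chi\ne0$: $pu_\chi=\frac{\iota}{p\,\iota(p\chi)}u_{p\chi}$ if $p$ is odd, and $(\iota-2)u_\chi=\frac{\iota(\iota-1)}{2\iota(2\chi)}u_{2\chi}$ if $p=2$;
\item[(c)] $\frac{\iota(\chi)\iota(\chi')}{\iota(\chi+\chi')}u_{\chi+\chi'}=\iota(\chi')u_\chi+\iota(\chi)u_{\chi'}$.
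\end{itemize}
\end{lem}

\begin{proof}
Write $\Gamma^i=\Gamma^i\bar R_\xi$. The elements $f_\chi=\iota(\chi)(e^\chi-1)$, $\chi\neq0$, form a basis of $\Gamma^1$, and (c) presents $D=\Gamma^1/(\Gamma^1)^2$. On $D$ the operations $\theta_j=(-1)^{j-1}\wedge^j$ are additive, and Newton's formula gives $\psi^j=j\theta_j$. We have $\theta_j\theta_l=\theta_{jl}$, as one sees from $\psi^j\psi^l=\psi^{jl}$ in the free $\lambda$-ring on one generator.

The group $U$ is the quotient of $D$ by the images of the operations
$$
\gamma_j=\sum_{i=1}^j(-1)^{i-1}\tbinom{j-1}{i-1}\theta_i,\qquad j\ge3.
$$
On $U$ we have $\theta_i=i$ by \ref{lambda}. Conversely, substituting $\theta_i=i$ makes these sums vanish. So $U$ is the quotient of $D$ by the images of $\theta_\ell-\ell$ for all primes $\ell$.

The primes $\ell\ne p$ give (a). For $\ell=p$ we use that $\theta_pf=(\psi^pf-f^p)/p$ in $D$. If $p$ is odd, then $f_\chi^{p-1}/p\in\Gamma^1$, so $f_\chi^p/p$ vanishes in $D$. If $p=2$, then $\theta_2f_\chi=\iota f_\chi-\binom\iota2(e^{2\chi}-1)$. In both cases we obtain (b).
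\end{proof}

\begin{ntt}
A quadratic form lies in $S^2(\Lambda_0)$ if and only if it is integral on the dual lattice $\Lambda_0^\vee$. So elements of $\cQ$ are functions $\Lambda_0^\vee\to\qq/\zz$. The functions $\phi(u)$ and $q$ factor through $\Pi^\vee=\Lambda_0^\vee/\Lambda^\vee$. If $\Pi$ is cyclic, we identify them with their values at a generator of $\Pi^\vee$.
\end{ntt}

\begin{ex}[Cyclic case]\label{cyclic}
Let $\Pi=\langle\sigma\rangle$ have order $p^m>1$. Put $u_i=u_{p^i\sigma}$ and $\iota(p^i\sigma)=p^{n_i}$, so that $n_0>\dots>n_m=0$. Then $U$ is generated by $u_0,\dots,u_{m-1}$ subject only to (b) for $\chi=p^i\sigma$ and, if $p=2$, to $4u_{m-1}=0$.

Indeed, the last relation follows from (b) and (c) with $\chi=\chi'$ of order $2$. Conversely, in the module so presented $u_i$ is killed by $p^{m-i}$ for odd $p$, and by $2^{m-i+1}$ for $p=2$. So (a) defines all $u_\chi$ unambiguously, and (b) holds for all $\chi$. It remains to check (c).

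If $\chi$ has larger order than $\chi'$, then $\chi+\chi'=j\chi$ with $j\equiv1$ modulo the ratio of the orders. Relation (c) becomes $\iota(\chi')(j^2-1)u_\chi=\iota(\chi)u_{\chi'}$, and both sides vanish. If the orders are equal, then $\chi'=j\chi$ and the right side $\iota(\chi)(1+j^2)u_\chi$ of (c) vanishes. So does the left side, which is a multiple of $\iota(\chi)u_{\chi+\chi'}$; note that for $p=2$ the order of $\chi+\chi'$ is smaller than that of $\chi$.

The relations are triangular. Hence $|U|=p^m$, except that $|U|=2^{m+1}$ if $p=2$ and $n_{m-1}=1$. We have
$$
\phi(u_i)=\tbinom{p^{n_i}}{2}\,p^{2(i-m)}\in\qq/\zz .
$$
In particular, if $|\Pi|=2$, then $U=\langle u\rangle$. For $\iota(\sigma)=2$, $4$, $\ge8$ the order of $u$ is $4$, $2$, $2$, and $\phi(u)=\frac14$, $\frac12$, $0$ respectively.
\end{ex}

\begin{ex}[$\zz/2\oplus\zz/2$-case]\label{klein}
Let $\chi_1,\chi_2,\chi_3$ be the nonzero elements of $\Pi=(\zz/2)^2$. Put $u_i=u_{\chi_i}$ and $\iota(\chi_i)=2^{a_i}$. The relations involving one $\chi_i$ say that $4u_i=0$, and that $2u_i=0$ if $a_i\ge2$. The others are
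$$
2^{a_i+a_j-a_l}u_l=2^{a_j}u_i+2^{a_i}u_j,\qquad\{i,j,l\}=\{1,2,3\}.
$$
If two of the $a_i$ equal $1$, they amount to $\sum2^{2-a_i}u_i=0$. Otherwise they say only that $u_l=0$ when $a_l=a_i+a_j$.

Let $z_i$ be the nonzero element of $\Pi^\vee$ killed by $\chi_i$. The values of $4\phi(\sum k_iu_i)$ at $z_1,z_2,z_3$ are
\begin{equation}\label{triple}
(m_2+m_3,\ m_1+m_3,\ m_1+m_2)\in(\zz/4)^3,\qquad m_i=\tbinom{2^{a_i}}{2}k_i .
\end{equation}
This vanishes only if all $m_i\equiv0$ or all $m_i\equiv2$. So $\ker\phi$ is an $\ff_2$-vector space. If some $a_i\ge3$, it has a basis formed by the $u_i$ with $a_i\ge3$ and $a_i\ne a_j+a_l$. If the $a_i$ are $1,2,2$ in some order or $2,2,2$, it has order $2$. Otherwise it is zero.
\end{ex}

\section{Torsion in degree two}

From now on $G_s$ is simple. Here we evaluate the formula of Theorem~\ref{formula} type by type.

\begin{ntt}\label{abc}
In types $A_n$, $C_n$, $D_n$ let $A$ be the Tits algebra of the vector representation. In types $E_6$, $E_7$ let $A$ be that of a minuscule representation. In type $A_n$ we fix a prime $p$, and write $p^m$ for the $p$-part of the exponent of $A$ and $p^{n_i}$ for the $p$-part of $\ind A^{\otimes p^i}$.

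In type $B_n$, $n\ge3$, let $C_0$ be the even Clifford algebra, of degree $2^n$. In type $D_n$, $n\ge4$, let $C_\pm$ be the two components of the Clifford algebra, of degree $2^{n-1}$. Put
$$
\ind A=2^a,\qquad\ind C_+=2^b,\qquad\ind C_-=2^c,\qquad s=v_2(2n).
$$
Thus $a\le s$, and each of $a,b,c$ is at most the sum of the other two. Using diagram automorphisms we always arrange that $b\le c$, and that $a\le b\le c$ if $n=4$.
\end{ntt}

\begin{thm}\label{table}
The group $T=\Tors\gamma^2(X)$ is as follows.
\begin{enumerate}
\item Type $A_n$. The $p$-part of $T$ is the group $\ker\phi$ of Example~\ref{cyclic}. Its order is $p^\kappa$, where $\kappa=\min_{0\le i\le m}(n_i+2i-m)$, except that for $p=2$, $m\ge1$, $n_{m-1}\ge2$ it is $\kappa=\min\big(m,\min_{0\le i<m}(n_i+2i-m-1)\big)$.
\item Type $C_n$. $T=0$ if $\ind A\le4$, and $T=\zz/2$ otherwise.
\item Type $B_n$, and type $D_n$ with $a=0$ or $n$ odd. $T=0$ if $C_0$, resp.\ each of $C_\pm$, is a division algebra, and $T=\zz/2$ otherwise.
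\item Type $D_n$, $n$ even, $a>0=b$. $T=0$ if $a=s=2$; $T=(\zz/2)^2$ if $3\le a<s$; $T=\zz/4$ if $a=s\ge4$; and $T=\zz/2$ otherwise.
\item Type $D_n$, $n$ even, $a,b,c>0$. $T=(\zz/2)^\kappa$, with $\kappa$ as follows.

If $a,b,c\le2$, then $\kappa=1$, except that $\kappa=0$ when $a,b,c$ are $1,1,2$ in some order and either $4\mid n$ or $a=1$.

Otherwise $\kappa$ is the number of those algebras among $A,C_+,C_-$ whose index is at least $8$ and is not the product of the other two indexes, where $C_+$ or $C_-$ is not counted if it is a division algebra.
\item Type $E_6$. $T=\zz/2$ if $\ind A=27$, and $T=\zz/6$ otherwise.
\item Type $E_7$. $T=\zz/12,\ \zz/12,\ \zz/6,\ \zz/3$ for $\ind A=1,2,4,8$.
\item Types $G_2$, $F_4$, $E_8$. $T=\zz/2$, $\zz/6$, $\zz/60$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $P=\{(j,u)\in\zz\times U\mid jq\equiv\phi(u)\}$. Every character $V$ with weights in $\mu+\Lambda_r$ gives a relation
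$$
[V]=\big(N_V,\tfrac{\dim V}{\iota(\mu)}u_\mu\big)\in P,
$$
the class of $r_V$. The group $T$ is the quotient of $P$ by these relations. We work one prime at a time, as in Remark~\ref{local}. If $\Pi=0$, then $T=\zz/N$, which proves (8) and recovers \cite{GZ}. So let $\Pi$ be a nontrivial $p$-group. We need two observations.

First, $[\wedge^iV]$ is a multiple of $[V]$. Indeed, applying $\wedge^i$ to $Ve^{-\mu}=(\dim V)e^{-\mu}+r_V$ gives
$$
r_{\wedge^iV}=\sum_{j\ge1}\wedge^{i-j}\big((\dim V)e^{-\mu}\big)\cdot\wedge^j(r_V),
$$
and we apply \ref{lambda}. So in the classical types we need only the relation $[V]$ of the vector representation and those of the spin or half-spin representations.

Second, let $o$ be the order of $q$ in $\cQ$ and suppose that $(o,0)$ is a relation. Then
\begin{equation}\label{red}
T\simeq\phi^{-1}(\zz q)\big/\langle\text{second coordinates of the relations}\rangle.
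\end{equation}

(1), (2). Here $N_V=1$, so $P=\zz[V]\oplus\ker\phi$ and $T=\ker\phi$. The image of $\phi$ is cyclic, and its order is the largest of the orders of the $\phi(u_i)$. Both claims now follow from Example~\ref{cyclic}.

(3) In type $B_n$, and in type $D_n$ with $a=0$, we have $|\Pi|=2$, $q=\frac12$ and $[V]=(2,0)$. The group $\phi^{-1}(\zz q)$ has order $2$. The second coordinate of a spin relation is $ju$, where $j$ is the degree of the Clifford algebra (component) divided by its index. That degree is at least $8$, so $ju\neq0$ only if $j=1$. Apply \eqref{red}.

If $n$ is odd and $a\ne0$, then $a=1$, $\Pi=\zz/4$ and $b=c\ge2$. Here $q=\frac n8$ has order $8$, $\phi^{-1}(\zz q)=U$, $[V]=(2,nu_1)$ and $4[V]=(8,0)$. So $T=U/\langle u_1,2^{n-1-b}u_0\rangle$. By Example~\ref{cyclic}, $U/\langle u_1\rangle$ has order $2$.

(4) Here $n\ge6$, $|\Pi|=2$, $q=\frac n8$ and $[V]=(2,2^{s-a}ju)$ with $j$ odd. Both half-spin relations equal $(2^{n-3},0)=2^{n-4}[V]$, so $T=P/\zz[V]$.

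If $a\le2$, then $\phi$ is injective. Its image contains $q$ unless $a=s=2$. So $P$ is infinite cyclic, and $[V]$ is twice a generator, unless $a=s=2$, when it is a generator. If $a\ge3$, then $\phi=0$ and $U=\zz/2$. For $s=3$ we get $P=\zz[V]\oplus U$. For $s\ge4$ we get $P=\zz\oplus U$. This gives (4).

(5) We use Example~\ref{klein} with $(a_1,a_2,a_3)=(a,b,c)$. The values of $4q$ are $(2,\frac n2,\frac n2)$. For this to have the form \eqref{triple} we need $m_2=m_3$ odd and $m_1=\frac n2-m_2$. So $q$ lies in the image of $\phi$ exactly when $b=c=1$ and either $a=1$ or $4\nmid n$. In that case $\phi$ is injective, $P\simeq\zz$ and $T=\zz/2$.

Otherwise $P=\zz[V]\oplus\ker\phi$. So $T$ is the quotient of $\ker\phi$ by
$$
2^{n-1-b}u_2-2^{n-3-a}n\,u_1\quad\text{and}\quad2^{n-1-c}u_3-2^{n-3-a}n\,u_1 .
$$
If $n=4$ and $a=b=c=3$, the quotient has order $2$, as claimed. In all other cases the terms with $u_1$ vanish. The two relations then kill $u_2$ if $b=n-1$ and $u_3$ if $c=n-1$, and are otherwise trivial. The description of $\ker\phi$ gives (5).

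(6), (7). Here $p=3$, resp.\ $p=2$, and $q$ has order $3$, resp.\ $4$. So $\phi^{-1}(\zz q)=U$. After localization at $p$ the adjoint representation gives the relation $(3,0)$, resp.\ $(4,0)$. The $d_i$ with $\omega_i\notin\Lambda_r$ have g.c.d.\ $d=27$, resp.\ $d=8$. By \eqref{red} the $p$-part of $T$ is $U/\frac{d}{\ind A}U$, and $U$ is given by Example~\ref{cyclic}.
\end{proof}

\section{Torsion in higher degrees}

We keep the notation of \ref{abc}. The aim of this section is the following result.

\begin{thm}\label{main}
Let $p$ be a prime. If $\gamma^2(X)$ has no $p$-torsion, then $\gamma^*(X)$ has no $p$-torsion, unless $p=2$, the type is $D_n$ with $n$ even, and one of the following holds.
\begin{itemize}
\item[(E1)] $n\ge6$; two of $a,b,c$ lie in $\{1,2\}$ and the third is their sum; and either $4\mid n$ or $a=1$.
\item[(E2)] $n\equiv2\pmod4$, $n\ge10$, and $(a,b,c)=(2,b,b+2)$ with $0\le b\le2$.
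\item[(E3)] $(a,b,c)=(2,n-1,n-1)$, or $n=4$ and $(a,b,c)=(2,2,3)$.
\end{itemize}
In each of these cases $\gamma^2(X)$ is torsion-free and $\gamma^*(X)$ has $2$-torsion. It occurs in degree $3$ in case \textup{(E1)} and in degree $4$ in case \textup{(E2)}. For $(2,n-1,n-1)$ it occurs in no degree less than $n$.
\end{thm}

\begin{cor}\label{free}
The ring $\gamma^*(X)$ is torsion-free exactly in the following cases:
\begin{itemize}
\item type $A_n$, if for every $p$ either $n_0=m$, or $p=2$, $n_0=m+1$ and $n_{m-1}=2$;
\item type $C_n$ with $\ind A\le4$;
\item type $B_n$ with $C_0$ a division algebra;
\item type $D_n$ with $\ind A\le2$ and $C_\pm$ division algebras;
\item type $D_4$ with $(a,b,c)=(1,1,2)$ or $(1,2,3)$;
\item type $D_6$ with $(a,b,c)=(2,0,2)$, $(2,1,3)$ or $(2,2,4)$.
\end{itemize}
In these cases the $\gamma$-filtration on $K_0(X)$ equals the topological filtration.
\end{cor}

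\begin{ntt}
Let $\cB\subset S(\Lambda)$ be the subring generated by all $\binom{\iota(\lambda)}{j}\lambda^j$. By \eqref{gens} its component of degree $i$ consists of the leading forms of elements of $\Gamma^iR_\xi$. Fix $p$ and put $\cH=\CH(\bar X)\otimes\zz_{(p)}$. Let $\cC\subset\cH$ be the $\zz_{(p)}$-algebra generated by the image of $\cB$. All subrings of $\cH$ and $\cH[x]$ below are taken over $\zz_{(p)}$.

For a submodule $L$ of finite index in a free $\zz_{(p)}$-module $M$ put
$$
\delta(L)=\log_p[M:L]/\rk M.
$$
We say that $z\in M$ has \emph{cost} $j$ if $p^jz\in L$. Then $\delta(L)$ is at most the mean cost of any basis of $M$. If $L$ is a subring, costs add under multiplication.

Let $\bar v$ be the mean of $v_p(\iota(\lambda))$ over $\Lambda/\Lambda_r$. In type $D_n$, for $p=2$, it is $(a+b+c)/4$.
\end{ntt}

\begin{lem}[cf.\ \cite{Ka95}]\label{order}
The $p$-torsion of $\gamma^*(X)$ has order $p^{|W|(\delta(\cC)-\bar v)}$. If it is trivial, then every element of $K_0(X)$ that lies in the $i$-th term of the topological filtration of $K_0(\bar X)$ has its class in $\cH^i$ contained in $\cC$.
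\end{lem}

\begin{proof}
We localize at $p$. The $i$-th quotient of the topological filtration $\tau$ of $K_0(\bar X)$ is $\cH^i$. The map $\gamma^i(X)\to\cH^i$ is a rational isomorphism, with kernel the torsion and image $\cC^i$. The snake lemma and descending induction on $i$ give
$$
|\Tors\gamma^*(X)|\cdot[K_0(\bar X):K_0(X)]=[\cH:\cC].
$$
By \ref{panin} the index on the left is the $p$-part of $\prod\iota(\rho_w)$. The ring $R/(V_1,\dots,V_n)$ is graded by $\Lambda/\Lambda_r$, has basis $e^{\rho_w}$, and contains units of every degree. So the $\rho_w$ are equidistributed in $\Lambda/\Lambda_r$, and the first claim follows.

If there is no torsion, the maps $\gamma^i(X)\to\cH^i$ are injective. By induction $\Gamma^iK_0(X)=K_0(X)\cap\tau^i$ for all $i$, which gives the second claim.
\end{proof}

\begin{ntt}\label{bundle}
Consider type $D_n$ with $p=2$, or type $E_6$ with $p=3$. Then $\bar X$ is the variety of complete flags in a vector bundle of rank $l$ over a variety $Y$. Here $Y$ is a maximal orthogonal Grassmannian and $l=n$, resp.\ $Y=E_6/P_2$ and $l=6$. The Chern roots $\epsilon_1,\dots,\epsilon_l\in\Lambda$ are congruent modulo $\Lambda_r$, and $p\epsilon_1\in\Lambda_r$. Put $r=\iota(\epsilon_1)=\ind A$, $\cY=\CH(Y)\otimes\zz_{(p)}$ and $c_i=\sigma_i(\epsilon_1,\dots,\epsilon_l)\in\cY$, where $\sigma_i$ is the elementary symmetric function.

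Adjoin a variable $x$ of degree $1$, and put
$$
\tilde\cC=\cC[x-\epsilon_1]\subset\cH[x],\qquad\cD=\tilde\cC\cap\cY[x].
$$
The ring $\tilde\cC$ contains all $\epsilon_j-x$. The ring $\cD$ contains $\cC\cap\cY$, the elements $px$ and $\binom rjx^j$, and
\begin{equation}\label{tilde}
\tc_i=\sigma_i(\epsilon_1-x,\dots,\epsilon_l-x)=\sum_{j}\tbinom{l-i+j}{j}(-x)^jc_{i-j}.
\end{equation}
The $l!$ monomials $\prod(\epsilon_j-x)^{k_j}$ with $k_j\le l-j$ form a basis of $\cH[x]$ over $\cY[x]$. They span every polynomial in the $\epsilon_j-x$ over the ring generated by the $\tc_i$.
\end{ntt}

\begin{lem}\label{count}
Let $\cD_r$ be the image of $\cD$ in $\cY[x]/(x^r)$. Then $\delta(\cC)\le\delta(\cD_r)$.
\end{lem}

\begin{proof}
Let $p^v$ be the index of $\cD_r$. Since $x^r\in\cD$, filtering by powers of $x^r$ shows that the product of the indexes of $\cD$ in $\cY[x]$ in any $r$ consecutive degrees is at most $p^v$. Using the monomial basis, the same product for $\tilde\cC\subset\cH[x]$ is at most $p^{l!v}$. In each large degree the latter index equals $[\cH:\cC]$. Since $|W|=l!\rk\cY$, the lemma follows.
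\end{proof}

\begin{ntt}\label{OG}
In type $D_n$ the ring $\cY$ has generators $e_1,\dots,e_{n-1}$ and basis the square-free products $e_J$. We have $c_i=2e_i$ for $i>0$, and
$$
e_i^2-2e_{i-1}e_{i+1}+\dots+(-1)^{i-1}2e_1e_{2i-1}+(-1)^ie_{2i}=0,
$$
where $e_i=0$ for $i\ge n$ \cite[\S86]{EKM}. We choose $Y$ so that the weight $y=e_1=\frac12\sum\epsilon_j$ corresponds to $C_+$. Thus $e_2=y^2$ and $e_4=2ye_3-y^4$. If $n$ is even and $b\le2$, then $\cC$ contains $2y$, $2y^2$ and $y^{2^b}$.

The subring $\cY'$ generated by the $c_i$ has basis $c_J=2^{|J|}e_J$. So $\delta(\cY')=(n-1)/2$ and $\cY'/2=\ff_2[c_1,\dots,c_{n-1}]/(c_i^2)$.
\end{ntt}

\begin{prop}\label{notors}
The ring $\gamma^*(X)$ has no $p$-torsion in type $A_n$ if the condition of Corollary~\ref{free} holds at $p$. It has no $2$-torsion in the other cases listed there.
\end{prop}

\begin{proof}
By Lemma~\ref{order} it suffices to show that $\delta(\cC)\le\bar v$. We assume that $\Pi$ is a $p$-group.

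\emph{Types $A_n$ and $C_n$.} The variety $\bar X$ is a tower of projective bundles over the projective space of the vector representation, with hyperplane class $h=\omega_1$. So $\cH$ has a basis of elements $h^jM$, where $0\le j<\deg A$ and $M$ runs over a fixed set of monomials in elements of $\Lambda_r$. The class $h^j$ has cost $\max(n_0-v_p(j),0)$. If $n_0=m$, this is $v_p(\iota(j\omega_1))$, and we are done.

In the remaining case $p=2$ and $n_i=m+1-i$ for $i<m$. The two numbers then agree except for $j\equiv2^m\pmod{2^{m+1}}$, where the cost is larger by $1$. But $2^mh$ and $h^{2^{m+1}}$ lie in $\cC$. So for $j\equiv1\pmod{2^{m+1}}$ the cost can be lowered by $1$.

\emph{Type $B_n$.} Here $\cH$ has a basis of elements $e_JM$ with $J\subset\{1,\dots,n\}$, $M$ as before, and $2e_i=\sigma_i(\epsilon_1,\dots,\epsilon_n)\in\cC$ \cite[\S86]{EKM}. The mean cost is $n/2=\bar v$.

In the remaining cases we use Lemma~\ref{count}.

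\emph{Type $D_n$ with $a\le1$ and $b=c=n-1$.} If $a=0$, then $\cD_1\supset\cY'$ and we are done. Let $a=1$. The products $\tc_J$ and $x\tc_J$, $J\subset\{1,\dots,n-1\}$, form a basis of $\cY'[x]/(x^2)$, and in this ring $\tc_n=-x\tc_{n-1}$. So $\cD_2$ contains all $\tc_J$, all $2x\tc_J$, and the $x\tc_J$ with $n-1\in J$. Hence $\delta(\cD_2)\le\frac{n-1}2+\frac14=\bar v$.

\emph{Type $D_4$ with $(1,b,b+1)$, $b=1,2$.} Modulo $x^2$ we have
$$
\tc_2=2y^2-6xy,\quad\tc_3=2e_3-4xy^2,\quad\tc_4=-2xe_3,\quad y^4=2ye_3 .
$$
So $x,y,xy,e_3,xe_3,ye_3$ have cost $1$, and $xye_3$ has cost $2$. Together with $1$ these are eight elements of mean cost $1$. Their products with $1$ and $y^2$ form a basis of $\cY[x]/(x^2)$, and $y^2$ has cost $b-1$. The mean cost is $(b+1)/2=\bar v$.

\emph{Type $D_6$ with $(2,b,b+2)$, $b\le2$.} We work modulo $x^4$. By \eqref{tilde}, $\tc_2\equiv x^2\pmod2$ and $\tc_i=2z_i$ for $3\le i\le6$. Since $e_4^2=2e_3e_5$, we also have $y^8=2z_8$. Modulo $(2,y,x^2)$,
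$$
z_3\equiv e_3,\quad z_4\equiv xe_3,\quad z_5\equiv e_5,\quad z_6\equiv xe_5,\quad z_8\equiv e_3e_5 .
$$
So the eight elements $z=1,x,z_3,z_4,z_5,z_6,z_8,xz_8$, of mean cost $1$, span $\cY[x]/(2,y,x^2)$. Therefore the $128$ products $y^i\tc_2^{\,j}z$ with $i<8$ and $j<2$ span $\cY[x]/(2,x^4)$. They thus form a basis of $\cY[x]/(x^4)$. The $y^i$ have mean cost $b/2$, so the basis has mean cost $1+b/2=\bar v$.
\end{proof}

\begin{prop}\label{exc}
The ring $\gamma^*(X)$ has no $3$-torsion in type $E_6$ with $\ind A=27$, and no $2$-torsion in type $E_7$ with $\ind A=8$.
\end{prop}

\begin{proof}
We use the presentations of $\CH(\bar X)$ due to Toda--Watanabe and Nakagawa, in the form given in \cite[\S3.2]{KN}. We write $g_i$ for the generators called $\gamma_i$ there.

\emph{Type $E_6$.} Here $\bar v=2$. The ring $\cY$ has rank $72$ and is generated by $t=\omega_2\in\Lambda_r$, $g=g_3$ and $h=g_4$. The relations give
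\begin{gather*}
c_1=3t,\quad c_2=4t^2,\quad c_3=2g,\quad c_4=3h-2t^4,\\
c_5=3th-2t^2g,\quad2c_6=3t^2h-g^2-t^6,
\end{gather*}
and $t^8=3z_8$, where $z_8\equiv h^2$ and $g^3\equiv h^3\equiv0$ modulo $t$.

The elements $z_1=x$ and $z_2=x^2$ have cost $1$, since $\tc_2=4t^2-15xt+15x^2$. We have $\tc_3=2g-16xt^2+30x^2t-20x^3$. By \eqref{tilde}, as polynomials in $t,g,h,x$,
$$
\tc_4+2t^4=3z_4,\qquad\tc_5+t^2\tc_3=3z_5,\qquad\tc_6-\tc_3^{\,2}-t^6=3z_6
$$
with $z_4,z_5,z_6$ having coefficients in $\zz_{(3)}$. Setting $t=0$ and $g=10x^3$ turns these into $h-15x^4$, $-2xh+18x^5$ and $x^2h-23x^6$. So the ring $\cY[x]/(3,t,\tc_3)$ is a quotient of $\ff_3[x,h]/(x^9,h^3)$, in which the six elements of cost $1$ are
$$
z_1=x,\quad z_2=x^2,\quad z_4=h,\quad z_5=xh,\quad z_6=x^2h+x^6,\quad z_8=h^2 .
$$
This ring is spanned by $1$, these six elements, the twelve products
$$
z_1z_2,\ z_2^2,\ z_2z_4,\ z_2z_5,\ z_1z_6,\ z_2z_6,\ z_1z_8,\ z_2z_8,\ z_4z_6,\ z_5z_6,\ z_6^2,\ z_6z_8,
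$$
and the eight products
$$
z_1z_2^2,\ z_2^2z_4,\ z_2^2z_5,\ z_1z_2z_8,\ z_2^2z_8,\ z_1z_6^2,\ z_1z_6z_8,\ z_2z_6z_8 .
$$
These $27$ elements $z$ have total cost $54$. We have $t^8\equiv0\pmod3$ and $\tc_3^{\,9}\equiv0\pmod{(3,t,x^{27})}$. So the $72\cdot27$ products $t^i\tc_3^{\,j}z$ with $i<8$ and $j<9$ span $\cY[x]/(x^{27})$, and hence form a basis. Its mean cost is $2$.

\emph{Type $E_7$.} Here $\bar v=3/2$. Let $\cS\subset\cH$ be the subring generated by $\Lambda$. The relations of degrees $3,4,5,6,8,9$ in \cite{KN} show that $\cS$ contains $g_4$, $2g_3$, $2g_5$, $g_3^2$ and $2g_3g_5$, and that $2g_9=2c_6g_3+f$ with $f=t^2c_7-3t^3c_6$. Here $t,c_6,c_7\in\cS$. Read modulo $\cS$, the relations of degrees $12$ and $14$ say that $fg_3$ and $fg_5$ lie in $\cS$. Hence $2g_3g_9$ and $2g_5g_9$ lie in $\cS$ (compare \cite[Thm.~1]{DZ}).

So the eight square-free monomials in $g_3,g_5,g_9$ have total cost $8$ with respect to $\cS$. They span $\cH/(2,\Lambda)$ \cite[Thm.~1.1]{KN}. The image of $\cS$ in $\cH/2$ has dimension $2\cdot3\cdot5\cdot8\cdot9\cdot12\cdot14=|W|/8$ (\cite{Kac}, \cite[\S2]{DZ}). The products of lifts of a basis of this image with the eight monomials therefore form a basis of $\cH$, and $\delta(\cS)\le1$.

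Choose a basis $\mu,t_2,\dots,t_7$ of $\Lambda$ such that $2\mu,t_2,\dots,t_7$ is a basis of $\Lambda_r$. By \ref{form}, $q\equiv j\mu^2$ modulo $S^2(\Lambda_r)$ with $j$ odd. Since $q=0$ in $\cH$, we get $\mu^2\in\cC$. Hence $\cS=\cC+\mu\cC$ and $2\cS\subset\cC$. The image of $\cC$ in $\cS/2$ thus has dimension at least $|W|/2$. So $[\cS:\cC]\le2^{|W|/2}$ and $\delta(\cC)\le3/2$.
\end{proof}

We turn to the cases in which torsion is present.

\begin{prop}\label{low}
The group $\gamma^3(X)$ has nonzero torsion in case \textup{(E1)}, and $\gamma^4(X)$ has nonzero torsion in case \textup{(E2)}.
\end{prop}

\begin{proof}
Choose a basis $\mu,\nu,t_3,\dots,t_n$ of $\Lambda$ such that $2\mu,2\nu,t_3,\dots,t_n$ is a basis of $\Lambda_r$ and $\iota(\mu),\iota(\nu)\le4$. If $4\nmid n$, we take $\mu$ in the class corresponding to $A$. Then $\cB$ contains $2\mu,2\nu,t_i,2\mu^2,2\nu^2,\mu^4$, and also $\mu^2$ if $\iota(\mu)=2$. Write
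$$
q=m_{11}\mu^2+m_{12}\mu\nu+m_{22}\nu^2+\mu l_1+\nu l_2+q_0,
$$
with $l_1,l_2,q_0$ polynomials in the $t_i$. By \ref{form}, $m_{12}$, $l_1$ and $l_2$ are divisible by $2$. The numbers $m_{11}/4$ and $m_{22}/4$ are values of $q$ at coweights. Hence $m_{22}$ is even, and $m_{11}$ is even if and only if $4\mid n$. So, for some $q_1\in\cB$ and $j\in\zz$,
$$
q=q_1+2j\mu\nu\ \text{ in case (E1)},\qquad q=q_1+2j\mu\nu+\mu^2\ \text{ in case (E2)}.
$$

\emph{Case} (E1). We have $2q\mu=2\mu\cdot q_1+j\cdot2\mu^2\cdot2\nu\in\cB$. An element of $\Gamma^3R_\xi$ with this leading form gives a torsion class in $\gamma^3(X)$, because $q=0$ in $\CH(\bar X)$. Suppose that this class is zero. Then $2q\mu$ is the leading form of some $\sum f_ir_i\in I^3$ with $f_i\in R_\xi$.

Apply the Chern character $e^\lambda\mapsto\exp\lambda$. It sends $f_i$ to $k_i+\lambda_i+\cdots$ with $k_i\in\zz$ and $\lambda_i\in\Lambda_0$. As there is no cubic invariant, it sends $r_i$ to $N_iq-N_iq\omega_i+\cdots$, where $N_i=N_{V_i}$. Degrees $2$ and $3$ give $\sum k_iN_i=0$ and
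$$
2\mu=\sum N_i\lambda_i-\sum k_iN_i(\omega_i-\omega_1).
$$
All $N_i$ are even. For odd $i\le n-2$ we have $\omega_i-\omega_1\in\Lambda_r$. For the other $i$, the number $N_i$ is $2\binom{2n-2}{i-1}$ with $i$ even, or $2^{n-3}$, and so is divisible by $4$. As $2\Lambda\subset\Lambda_r$, we get $\mu\in\Lambda_0$. This is false.

\emph{Case} (E2). We have $q^2-2q\mu^2=(q_1+2j\mu\nu)^2-\mu^4\in\cB$, which gives a torsion class in $\gamma^4(X)$. Suppose that it is zero. Then $q^2-2q\mu^2$ is the leading form of an element of $\ker\cc\cap I^4$.

Put $w_i=e^{\epsilon_i}+e^{-\epsilon_i}-2$ and $\pi_i=\sigma_i(w_1,\dots,w_n)\in I^{2i}$. The ideal $\ker\cc$ is generated by $\pi_1,\dots,\pi_{n-2}$ and $\Delta_\pm-2^{n-1}$, where $\Delta_\pm$ are the half-spin characters. Since $\Delta_+-\Delta_-\in I^n$ and $(\Delta_++\Delta_-)^2=\prod(4+w_i)$, we have
$$
\Delta_\pm\equiv2^{n-1}+2^{n-4}\pi_1+2^{n-6}\pi_2-2^{n-8}\pi_1^2\pmod{I^5}.
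$$
As $n\ge8$, this gives $\ker\cc\subset(\pi_1,\pi_2)+I^5$. The leading forms of $\pi_1$ and $\pi_2$ are $2q$ and $p_2=\sigma_2(\epsilon_1^2,\dots,\epsilon_n^2)$. Hence $q^2-2q\mu^2\in2qS^2(\Lambda)+\zz p_2$. Since $q$ does not divide $p_2$ over $\qq$, it follows that $q\in2S^2(\Lambda)$. This is false.
\end{proof}

\begin{prop}\label{high}
In case \textup{(E3)} the ring $\gamma^*(X)$ has $2$-torsion. If $(a,b,c)=(2,n-1,n-1)$, then $\gamma^i(X)$ is torsion-free for $i<n$.
\end{prop}

\begin{proof}
Suppose that there is no $2$-torsion. We show first that $x^3c_{n-1}c_{n-2}\in\cD$, and then that this is impossible.

\emph{Step 1.} Let $K'\subset K_0(\bar X)$ be the lattice given by \ref{panin} for $(a,b,c)=(0,n-1,n-1)$. It is $K_0$ of the Borel variety of a generic $2n$-dimensional quadratic form of trivial discriminant \cite{Me}. It is a ring containing $L=\cc(e^{\epsilon_1})$. Comparing coordinates in the Steinberg basis and using $a=2$, we see that $K'\cap4K_0(\bar X)\subset K_0(X)$.

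The form acquires a totally isotropic plane over an extension of degree dividing $4$. Let $Z$ be the variety of flags whose maximal subspace contains this plane. Its class in $\cH$ is the Schubert class $e_{n-1}e_{n-2}$. By transfer, $4[\mathcal O_Z]\in K'$. Hence $4[\mathcal O_Z](L-1)^j\in K_0(X)$ for all $j$. By Lemma~\ref{order}, $c_{n-1}c_{n-2}\epsilon_1^j\in\cC$ for all $j$. Writing $x=\epsilon_1+(x-\epsilon_1)$, we get $x^3c_{n-1}c_{n-2}\in\cD$.

\emph{Step 2.} Let $\lambda$ be a half-spin weight with $\iota(\lambda)=2^{n-1}$. In $\cH$ we have $(1+\lambda)^{2^{n-1}}=\prod(1+\lambda-\mu)$, where $\mu$ runs over the weights of the half-spin representation in $\lambda+\Lambda_r$. So the generators of $\cC$ attached to this class lie in the subring generated by $\Lambda_r$. For any other class, the generators attached to one representative suffice, together with $\Lambda_r$.

Thus $\tilde\cC$ is generated by the $\epsilon_j-x$ and by $2x,2x^2,x^4$, together with $2y^2,y^4$ in the case $(2,2,3)$. By the last paragraph of \ref{bundle}, $\cD$ is generated by the $\tc_i$ and $2x,2x^2,x^4$, together with $2y^2,y^4$ in the case $(2,2,3)$.

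\emph{Step 3: the case $(2,n-1,n-1)$.} Here $\cD\subset\cY'[x]$, and we compute in $\cY'[x]/2$. The image of $\cD$ is generated by $x^4$ and the $\tc_i$. We have $\tc_i^{\,2}=\binom nix^{2i}$, which lies in $\ff_2[x^4]$ because $n$ is even. So the $\ff_2[x^4]$-span $\cN$ of the $\tc_J$, $J\subset\{1,\dots,n-4\}$, is a subring.

Put $F_j=\sum_{i\ge0}\tc_{n-j-4i}\,x^{4i}$ for $0\le j\le3$. The image of $\cD$ is $\cN[F_0,F_1,F_2,F_3]$. Reducing the identity $\sum c_i\zeta^{n-i}=\sum\tc_i(x+\zeta)^{n-i}$ modulo $\zeta^4$ gives
\begin{gather*}
0=c_n=F_0+xF_1+x^2F_2+x^3F_3,\\
c_{n-1}=F_1+x^2F_3,\qquad c_{n-2}=F_2+xF_3,\qquad c_{n-3}=F_3 .
\end{gather*}
In particular all $F_j^2=0$. Modulo $x$ we have $\tc_i\equiv c_i$ and $F_j\equiv c_{n-j}$. So $\cY'[x]/2$ is a free $\cN$-module with basis $x^jF_J$, where $0\le j\le3$ and $J\subset\{1,2,3\}$.

The image of $\cD$ is spanned over $\cN$ by the square-free monomials in $F_0,\dots,F_3$. Substitute $F_0=xF_1+x^2F_2+x^3F_3$. Only $F_1F_2$, $F_0F_2$ and $F_0F_1$ have a term in $F_1F_2$, with coefficients $1$, $x$ and $x^2$. So the coordinate at $x^3F_1F_2$ vanishes on $\cD$. On $x^3c_{n-1}c_{n-2}$ it equals $1$, a contradiction.

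\emph{Step 4: the case $(2,2,3)$.} Let $\cY''\subset\cY$ be generated by $c_1=2y$, $c_2=2y^2$, $c_3=2e_3$ and $w=y^4=2ye_3$. It has basis
$$
1,\ c_1,\ c_2,\ c_3,\ c_1c_2,\ w,\ c_1w=c_2c_3,\ c_2w .
$$
In $\cY''/2$ the squares of the four generators vanish, and so does every product of three of them.

We have $\cD\subset\cY''[x]$. Its image in $\cY''[x]/(2,x^4)$ is generated by $\tc_1,\dots,\tc_4,c_2,w$. All of these have degree at most $4$ and lie in the ideal $(c_1,c_2,c_3,w)$, whose cube is zero. So in degree $8$ the image is spanned by $w^2=0$, $\tc_4^{\,2}=0$ and
$$
w\tc_4=w(xc_3+x^2c_2+x^3c_1)=x^2c_2w+x^3c_2c_3 .
$$
It does not contain $x^3c_2c_3$, a contradiction.

\emph{Step 5: low degrees.} Let $(a,b,c)=(2,n-1,n-1)$. Let $\xi'$ be the torsor of type $C_n$ given by $A$ with a symplectic involution, and $X'$ its Borel variety. The ring $R_{\xi'}$ is the part of $R_\xi$ supported on $\sum\zz\epsilon_i$. It maps onto $K_0(X)$, because for a half-spin weight $\lambda$ we have $\cc(2^{n-1}e^\lambda)=\cc(\Delta_\pm e^\lambda)$, and $\Delta_\pm e^\lambda\in\zz[\Lambda_r]$ for one choice of sign. The relations of Proposition~\ref{pres} for $\xi'$ vanish in $K_0(X)$, because $W(D_n)\subset W(C_n)$.

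So $\gamma^*(X')$ maps onto $\gamma^*(X)$. The former is torsion-free by Proposition~\ref{notors} and Lemma~\ref{order}, since $\cC=\cH$ for $X'$ at odd primes. The two Poincar\'e polynomials differ by the factor $1+t^n$, so the map is bijective in degrees less than $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{free}]
Suppose that $p\nmid|\Pi|$. If $p\mid N$, then $\gamma^2(X)$ has $p$-torsion. If $p\nmid N$, then $p$ is not a torsion prime of the simply connected group. So $\cC=\cH$ by \cite{De}, and there is no $p$-torsion by Lemma~\ref{order}.

Now let $p\mid|\Pi|$. We read off from Theorem~\ref{table} the cases in which $T$ has no $p$-torsion. In type $A_n$, the inequalities $n_i\ge n_{m-1}+m-1-i$ show that $\kappa=0$ is the condition of Corollary~\ref{free}. The cases in parts (1)--(3) are thus covered by Proposition~\ref{notors}, and those in parts (6), (7) by Proposition~\ref{exc}.

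Part (4) gives $(2,0,2)$ with $4\nmid n$. The first half of part (5) gives the permutations of $(1,1,2)$ with $4\mid n$ or $a=1$. Suppose that $\kappa=0$ in the second half of part (5). If $b=n-1$, then $c=n-1$ and $a\le2$. If $b<n-1$, then $b\le2$, because $b\ne a+c$. In that case either $a\ge3$, which forces $a=b+c$ and $c\le2$; or $a\le2$, which forces $c=a+b$ or $c=n-1\le4$. So we get $(1,n-1,n-1)$, $(2,n-1,n-1)$, the permutations of $(1,2,3)$ and $(2,2,4)$, and $(2,2,3)$ for $n=4$. Conversely, $T=0$ in all these cases.

Each of these triples is either listed in Corollary~\ref{free}, and covered by Proposition~\ref{notors}, or falls under (E1)--(E3), and is covered by Propositions~\ref{low} and~\ref{high}. This proves the theorem. The list in the corollary follows, since $T\ne0$ in the exceptional types.

Finally, in the torsion-free case $\Gamma^iK_0(X)=K_0(X)\cap\tau^i$ by the proof of Lemma~\ref{order}. The $i$-th term of the topological filtration of $K_0(X)$ lies between these two groups.
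\end{proof}

We end with the consequences for Chow groups. The next proposition adapts Karpenko's generic construction \cite[\S3]{Ka98}.

\begin{prop}\label{chow}
For every $\xi$ there is a torsor $\xi'$ over an extension of $k$, with the same indexes of Tits algebras, such that the $\gamma$- and topological filtrations of its Borel variety $X'$ coincide. In particular $\CH^2(X')\simeq\gamma^2(X)$, and $\CH(X')$ has $p$-torsion whenever $\gamma^*(X)$ does.
\end{prop}

\begin{proof}
Let $\tilde G$ be the simply connected cover of $G_s$, with center $Z$. Put $H=(\tilde G\times\prod_\chi GL_{\iota(\chi)})/Z$, where $\chi$ runs over $\Lambda/\Lambda_r$ and $Z$ maps to the factor indexed by $\chi$ through $\chi$. An $H$-torsor yields a $G_s$-torsor together with algebras $D_\chi$ of degree $\iota(\chi)$ representing its Tits classes. All such data arise in this way, and in particular $\xi$ does.

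Let $\xi'$ come from a generic $H$-torsor. Its indexes divide those of $\xi$ by construction, and are multiples of them by specialization.

The Borel variety of the generic $H$-torsor is the product of $X'$ and the complete flag varieties of the $D_\chi$. Its Chow ring is generated by divisors, by the argument of \cite[\S2]{MNZ}. It is a product of flag bundles over $X'$, since the $D_\chi$ split over $X'$. By the flag bundle theorem $\CH(X')$ is generated by Chern classes, so the two filtrations coincide. The natural map $\CH(X')\to\gamma^*(X')\simeq\gamma^*(X)$ is then onto, has torsion kernel, and is bijective in degree $2$.
\end{proof}

\begin{ex}\label{generic}
Let $n\equiv2\pmod4$. A generic $PGO^+_{2n}$-torsor has $(a,b,c)=(2,n-1,n-1)$, and a generic $HSpin_{2n}$-torsor has $(a,b,c)=(2,0,2)$ \cite{Me}. The Chow rings of their Borel varieties are generated by divisors, and $\CH^2$ is torsion-free \cite{MNZ}. By Theorem~\ref{main} these Chow rings nevertheless have $2$-torsion, for $n\ge6$ in the first case and for $n\ge10$ in the second. For generic torsors under $HSpin_{12}$, and under $PGO^+_{2n}$ with $n$ odd, the $\gamma$-ring is torsion-free. We do not decide whether the Chow ring is.
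\end{ex}

\end{document}
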